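\documentclass[a4paper,12pt]{article}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,cite,hyperref}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\vv}{\varphi}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ip}[thm]{Inverse Problem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\DeclareMathOperator*{\Res}{Res}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf Krein's solvability theorem \\[0.2cm] for differential operators of arbitrary order}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
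\end{center}

\vspace{0.5cm}

{\bf Abstract.} We study the recovery of a mass distribution $m$ in the equation $\ell(y) = \la y m$, where $\ell$ is a given disconjugate differential expression of any order $n \ge 2$, self-adjoint or not. We obtain necessary and sufficient conditions for solvability when the data are one Weyl function, the eigenvalues and weight numbers of one boundary value problem, or two spectra. The conditions are the same as in Krein's theorem for the string. They involve no asymptotics, no smallness, and no invertibility assumption. In particular, any two interlacing positive sequences with summable reciprocals are the spectra of an Euler--Bernoulli beam of prescribed stiffness. The proof combines total positivity with topological degree and applies to a general class of oscillation kernels. We also show that the uniqueness part of Krein's theorem fails for a fourth-order equation.

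\vspace{0.5cm}

\section{Introduction} \label{sec:intr}

Let $n \ge 2$, $1 \le k \le n-1$, and let $r_1, \dots, r_{n-1}$ be given positive continuous functions on $[0,1]$. Our subject is the equation
\begin{equation} \label{eqv}
(-1)^{n-k} \, d y^{[n-1]} = \la y \, dm, \quad x \in (0,1), \qquad y^{[0]} := y, \quad y^{[j]} := \frac{(y^{[j-1]})'}{r_j}, \quad j = \overline{1,n-1}.
\end{equation}
Here $\la$ is the spectral parameter and $m$ is an unknown nonnegative measure. By P\'olya's factorization \cite{Pol22}, disconjugate differential expressions can be brought to this form. Special cases are $(-1)^{n-k} y^{(n)} = \la y m$ and the beam equation $(a y'')'' = \la y m$. The basic boundary conditions are
\begin{equation} \label{bc}
y^{[i]}(0) = 0, \quad i = \overline{0,k-1}, \qquad y^{[j]}(1) = 0, \quad j = \overline{0,n-k-1}.
\end{equation}
Other conditions at $x = 0$, including a free end, are introduced in Section~\ref{sec:prelim}. We ask which spectral data can be produced by the choice of $m$ alone.

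For $n = 2$, equation \eqref{eqv} describes a string, and the answer is due to Krein \cite{Kr52, KK74}. Every Stieltjes function is the dynamic compliance of a string. Any two interlacing positive sequences with summable reciprocals are the spectra of a string whose left end is free in one experiment and fixed in the other. For finitely many masses, the solution is read off from a Stieltjes continued fraction \cite[Supplement~II]{GK02}.

For $n > 2$, the existing solvability theory concerns the problem in which \textit{all} the coefficients are free. It goes back to Leibenzon \cite{Leib66} and Yurko \cite{Yur02}, who recover $n-1$ coefficients from the data of $n-1$ boundary value problems and require the invertibility of a certain linear operator. Bondarenko \cite{Bond23} proved this invertibility in the self-adjoint case and thus obtained solvability conditions in terms of asymptotics and structural properties. Uniform stability is studied in \cite{Bond26}. For the beam, Barcilon \cite{Bar82} and Gladwell \cite{Glad04} recover the mass and the stiffness together from three spectra, and Beals and Szmigielski \cite{BS20} treat measure coefficients by matrix continued fractions.

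If some coefficients are prescribed, the inverse problem is called \textit{incomplete} \cite{Yur00}. The methods above do not then give existence, because a change of the spectral data changes all the reconstructed coefficients. The results on one unknown coefficient that we know of are uniqueness theorems or local statements, mostly for small or piecewise analytic coefficients \cite{Kh76, Yur88, Yur00, Sch01, GWYB25}. An exception is the cubic string, $n = 3$, $r_1 = r_2 = 1$. It has a special symmetry, and its discrete version was solved by explicit formulas in \cite{LS05, KLS07}. We know of no global existence theorem for $n \ge 4$, even for $y^{(4)} = \la y m$.

This paper proves that the existence part of Krein's theorem holds for all $n$, $k$, and $r_j$, for spectra bounded away from zero.
\begin{itemize}
\item The Weyl functions of \eqref{eqv} are exactly the Herglotz functions that are holomorphic outside a half-line $[\la_0, \infty)$, $\la_0 > 0$, and take a certain fixed value at $\la = 0$ (Theorem~\ref{thm:weyl}). Data with $N$ poles are realized by $N$ interior point masses.
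\item Eigenvalues with weight numbers are characterized by signs and summability, and two spectra by interlacing and summability (Theorem~\ref{thm:nsc}). Finite parts of the two spectra can be realized by a smooth positive density (Corollary~\ref{cor:smooth}).
\item One spectrum can be prescribed for any real differential expression that is invertible under \eqref{bc}, with no disconjugacy assumption (Corollary~\ref{cor:general}).
\item The solution need not be unique when $n = 4$, $k = 1$ (Theorem~\ref{thm:nonuniq}).
\end{itemize}
As in Krein's theory, the solution is a measure. We do not determine which infinite data admit a smooth density, and we do not decide whether uniqueness holds for the self-adjoint beam.

No continued fraction is available for \eqref{eqv}, and we replace it by a topological argument. Systems of $N$ point masses form a manifold with boundary, the boundary being reached when the first mass arrives at $x = 0$. On this boundary, the spectral mapping reduces to the one for $N-1$ masses. Hence its degree can be computed by induction, provided that no mass disappears at $x = 1$. We prove the required compactness by an inequality that uses only minors of the second order (Lemma~\ref{lem:cont}).

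Several ingredients are classical. Total positivity of Green functions is due to Gantmacher and Krein \cite{GK02, Kr39}, see also \cite{Kar68}. Passage from point masses to general measures by compactness is standard for strings \cite{KW82, Eck12}. Degree theory was applied to matrix inverse eigenvalue problems by Friedland \cite{Fr77}.

Section~\ref{sec:prelim} introduces the boundary value problems and collects facts on sign changes. In Section~\ref{sec:green}, we study the Green function and define the Weyl function. Sections~\ref{sec:map} and~\ref{sec:solv} deal with an abstract oscillation kernel and contain the central result, Theorem~\ref{thm:onto}. It is applied to equation \eqref{eqv} in Section~\ref{sec:ip}. Examples and the failure of uniqueness are the subject of Section~\ref{sec:ex}.

\smallskip

The following \textbf{notations} are in force.
\begin{enumerate}
\item $\de_x$ is the unit mass at $x$, and $\de_{i,j}$ is the Kronecker symbol. All measures are nonnegative.
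\item $C$ denotes positive constants, and $f \asymp g$ means $C^{-1} g \le f \le C g$.
\item The minors of a kernel $K$ are the determinants $\det [K(x_i,t_j)]_{i,j = 1}^N$ with $x_1 < \dots < x_N$ and $t_1 < \dots < t_N$. A minor is principal if $x_i = t_i$ for all $i$.
\item Vague convergence of measures on $[0,1)$ is tested on continuous functions with compact support in $[0,1)$.
\end{enumerate}

\section{Preliminaries} \label{sec:prelim}

\subsection{Boundary value problems}

Fix a set $I \subset \{0, \dots, n-2\}$ with $k-1$ elements. Let $b$ be the least nonnegative integer outside $I$. Fix an integer $d \le n-1$ that exceeds $b$ and all the elements of $I$, and put $\sigma := (-1)^{k+d+1}$. We consider two boundary value problems for \eqref{eqv}. They share the $n-1$ conditions
\begin{equation} \label{common}
y^{[i]}(0) = 0, \quad i \in I, \qquad y^{[j]}(1) = 0, \quad j = \overline{0,n-k-1},
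\end{equation}
and differ in the last one:
$$
\mathcal L_b \colon \quad y^{[b]}(0) = 0, \qquad\qquad \mathcal L_d \colon \quad \sigma y^{[d]}(0) = \la h y^{[b]}(0).
$$
The number $h \ge 0$ is a mass attached to the left end. If $b = 0$ and $d = n-1$, it is simply an atom of $m$ at zero. We call the pair $(m,h)$ a \textit{mass distribution}.

Suppose that $m$ is finite, and let $\Phi(x,\la)$ be a nontrivial solution of \eqref{eqv}, \eqref{common}. The \textit{Weyl function} is
\begin{equation} \label{defM}
M(\la) := -\sigma \frac{\Phi^{[d]}(0,\la)}{\Phi^{[b]}(0,\la)} + h \la.
\end{equation}
For $I = \{0, \dots, k-2\}$, the problem $\mathcal L_b$ has the conditions \eqref{bc}. If also $h = 0$, then $M$ is, up to signs, the entry $M_{d+1,k}$ of the Weyl--Yurko matrix in the notation of \cite{Bond23}. Every nontrivial entry of that matrix arises in this way.

\subsection{Sign changes}

We need two facts from matrix theory.

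\begin{prop}[{\cite[Ch.~V]{GK02}, \cite[Ch.~5]{Kar68}}] \label{prop:sign}
Suppose that a real matrix has $N$ linearly independent columns and that every nonzero linear combination of them has at most $N-1$ sign changes, zero entries being discarded. Then all its nonzero minors of order $N$ have the same sign.
\end{prop}

\begin{prop}[{\cite[Ch.~II]{GK02}}] \label{prop:osc}
Let $A$ be a nonsingular square matrix with positive entries and nonnegative minors. Then the eigenvalues of $A$ are positive and simple. They strictly interlace with the eigenvalues of the matrix obtained by deleting the first row and the first column.
\end{prop}

A function $y$ with constant $y^{[n-1]}$ will be called a \textit{free solution}. The next lemma is the usual application of Rolle's theorem.

\begin{lem} \label{lem:rolle}
Let $J \subset \{0, \dots, n-1\}$ have $k$ elements, and let $0 < t_1 < \dots < t_N < 1$, $N \ge 0$. Suppose that $y \not\equiv 0$, the functions $y^{[0]}, \dots, y^{[n-2]}$ are absolutely continuous, $y^{[n-1]}$ is a step function with jumps only at the points $t_j$, and
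$$
y^{[i]}(0) = 0, \quad i \in J, \qquad y^{[j]}(1) = 0, \quad j = \overline{0,n-k-1}.
$$
Then $N \ge 1$, the function $y$ changes sign at most $N-1$ times, and $y(t_j) \ne 0$ for some $j$.
\end{lem}

\begin{proof}
Let $\nu_j \in \{0,1,2\}$ be the number of boundary conditions imposed on $y^{[j]}$. Then
$$
\nu_0 + \dots + \nu_{s-1} \ge s, \quad s = \overline{1,n}.
$$
Indeed, the right end contributes $\min \{s, n-k\}$, and the left end contributes at least $\max\{0, k - (n-s)\}$.

Let $S_j$, $j < n$, be the number of sign changes of $y^{[j]}$, and let $S_n$ be the number of sign changes in the sequence of jumps of $y^{[n-1]}$. We assign the value $-1$ to a function or a sequence with no nonzero values. If $S_j \ge 0$, Rolle's argument gives $S_{j+1} \ge S_j + \nu_j - 1$. By induction,
\begin{equation} \label{chain}
S_s \ge S_0 + \sum_{j < s} (\nu_j - 1) \ge S_0 \ge 0, \quad s = \overline{1,n}.
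\end{equation}
Since $S_n \le N-1$, the first two assertions follow.

Assume that $y(t_j) = 0$ for all $j$. The points $t_j$ divide $[0,1]$ into intervals. Let $[x', x'']$ be a maximal union of consecutive intervals on none of which $y$ vanishes identically. At an endpoint of $[x',x'']$ lying in $(0,1)$, all of $y^{[0]}, \dots, y^{[n-2]}$ vanish. So the hypotheses of the lemma hold on $[x',x'']$, with $J = \{0, \dots, k-1\}$ if $x' > 0$. Let $N'$ be the number of points $t_j$ in $(x',x'')$. We know $N' + \nu_0 \ge 1$ zeros of $y$ on $[x',x'']$, and $y^{[1]}$ changes sign between any two consecutive ones. Hence $S_1 \ge N' + \nu_0 - 1$ on this interval, and \eqref{chain} holds with $N'$ in place of $S_0$. This contradicts $S_n \le N'-1$.
\end{proof}

\section{Green function and Weyl function} \label{sec:green}

By Lemma~\ref{lem:rolle} with $N = 0$, the problem $\mathcal L_d$ has a Green function $G(x,t)$ at $\la = 0$. Let $\mathcal C(x,t)$ be the free solution in $x$ with $\mathcal C^{[j]}(t,t) = \de_{j,n-1}$. Its quasi-derivative $\mathcal C^{[j]}(x,t)$ is the iterated integral of $r_{j+1}, \dots, r_{n-1}$ from $t$ to $x$. We have
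\begin{equation} \label{green}
G(x,t) = \begin{cases} g_t(x), & x \le t, \\ f_t(x), & x \ge t, \end{cases} \qquad f_t(x) - g_t(x) = (-1)^{n-k} \mathcal C(x,t).
\end{equation}
Here $g_t$ and $f_t$ are free solutions, $g_t^{[i]}(0) = 0$ for $i \in I \cup \{d\}$, and $f_t^{[j]}(1) = 0$ for $j < n-k$.

Let $c_j(x) \asymp x^j$ be the free solution with $c_j^{[i]}(0) = \de_{i,j}$. Let $\vv$ be the free solution that satisfies \eqref{common} and $\vv^{[d]}(0) = \sigma$. Put
$$
u(x) := c_b(x), \qquad v(t) := |\mathcal C^{[d]}(0,t)| \asymp t^{n-1-d}, \qquad K(x,t) := \frac{G(x,t)}{u(x) v(t)}.
$$
We will show that $K$ has the following properties.

\medskip

\textbf{(K-1)} $K$ is continuous and positive on $[0,1)^2$.

\smallskip

\textbf{(K-2)} All minors of $K$ are nonnegative, and the principal ones are positive.

\smallskip

\textbf{(K-3)} For each $x \in [0,1)$, $\ \varkappa(x,t) := \dfrac{K(x,t) K(t,x)}{K(x,x) K(t,t)} \to 0$ as $t \to 1$.

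\medskip

In the open square, (K-1) and (K-2) are of classical type. We give the full proof because the behavior at both ends matters below.

\begin{lem} \label{lem:K}
The kernel $K$ extends to $[0,1)^2$ by
\begin{equation} \label{K0}
K(x,0) = \frac{\vv(x)}{u(x)}, \qquad K(0,t) = \frac{g_t^{[b]}(0)}{v(t)}, \qquad K(0,0) = \vv^{[b]}(0).
\end{equation}
The extension satisfies (K-1)--(K-3) and
\begin{equation} \label{estK}
K(x,t) \le C (1-x)^{n-k-1} (1-t)^k, \qquad K(x,x) \asymp (1-x)^{n-1}.
\end{equation}
\end{lem}

\begin{proof}
\textit{Step 1: the left end.} For $i \in I$, let $\vv_i$ be the free solution that satisfies the conditions at $x = 1$ and $\vv_i^{[j]}(0) = \de_{i,j}$ for $j \in I \cup \{d\}$. Since $I$ contains $0, \dots, b-1$, we have $\vv_i(x) = O(x^{\min\{i,b\}})$. By \eqref{green},
\begin{equation} \label{ft}
f_t = v(t) \vv + (-1)^{n-k} \sum_{i \in I} \mathcal C^{[i]}(0,t) \vv_i, \qquad \mathcal C^{[i]}(0,t) = O(t^{n-1-i}).
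\end{equation}
The index $b$ and all $i \in I$ are less than $d$. Therefore $f_t(x) - v(t)\vv(x) = O(t^{n-d} x^b)$ for $x \ge t$.

The $j$-th quasi-derivative of $g_t - v(t) \vv$ at zero vanishes for $j < b$. For $j \ge b$, it is $O(t^{n-d} + t^{n-1-j})$ by \eqref{green} and \eqref{ft}. Expanding in the functions $c_j$, we get $g_t(x) - v(t)\vv(x) = O(t^{n-d} x^b)$ for $x \le t$. Thus
$$
\left| K(x,t) - \frac{\vv(x)}{u(x)} \right| \le C t, \quad x, t \in (0,1).
$$
Moreover, $\vv$ and $g_t$ are combinations of $c_j$ with $j \ge b$, and $c_j(x)/c_b(x) \to 0$ as $x \to 0$ for $j > b$. Hence \eqref{K0} is a continuous extension.

\smallskip

\textit{Step 2: the right end.} Put $\eps := 1-t$. For $j < n-k$,
$$
g_t^{[j]}(1) = (-1)^{n-k-1} \mathcal C^{[j]}(1,t) = (-1)^{n-k-1} (r_{j+1} \cdots r_{n-1})(1) \frac{\eps^{n-1-j}}{(n-1-j)!} (1 + o(1)), \quad \eps \to 0.
$$
These $n-k$ numbers determine $g_t$ linearly, so all the quasi-derivatives of $g_t$ are $O(\eps^k)$. The free solution with $y^{[i]}(1) = \de_{i,j}$ equals $(r_1 \cdots r_j)(1) \frac{(x-1)^j}{j!}(1 + o(1))$ as $x \to 1$. Expanding $g_t$ in these solutions, we obtain
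$$
G(t,t) = \frac{(r_1 \cdots r_{n-1})(1)}{(n-1)!} \, \eps^{n-1} \Biggl( \sum_{j = 0}^{n-k-1} (-1)^{n-k-1-j} \binom{n-1}{j} + o(1) \Biggr).
$$
The sum equals $\binom{n-2}{n-k-1} > 0$. Consequently, for fixed $x, x' \in [0,1)$ and $t \to 1$,
\begin{equation} \label{far}
K(t,t) \asymp \eps^{n-1}, \qquad K(x,t) K(t,x') = O(\eps^k) \, O(\eps^{n-k}) = O(\eps^n).
\end{equation}

The same expansion gives $g_t(x) = O(\eps^k (1-x)^{n-k-1})$ for $x \le t$. For $j \ge n-k$, we have $f_t^{[j]}(1) = O(\eps^{n-1-j})$, so this bound also holds for $f_t(x)$, $x \ge t$. This proves the first estimate in \eqref{estK} for $x, t \ge \frac12$. For $x \le \frac12 \le t$, use $g_t(x) = O(\eps^k x^b)$. For $t \le \frac12 \le x$, use \eqref{ft}. For $x, t \le \frac12$, use continuity.

\smallskip

\textit{Step 3: minors.} Let $0 < t_1 < \dots < t_N < 1$. Lemma~\ref{lem:rolle} with $J = I \cup \{d\}$ applies to every nontrivial combination of the functions $G(\cdot,t_j)$. Hence the principal minor at $t_1, \dots, t_N$ is nonzero, and by connectedness its sign depends only on $N$. Let $t_N \to 1$ with the other points fixed. By \eqref{far}, the minor is asymptotic to $K(t_N,t_N)$ times the principal minor at $t_1, \dots, t_{N-1}$. By induction, it is positive.

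Now apply Proposition~\ref{prop:sign} to the matrix $[G(x,t_j)]$, where $x$ runs in increasing order over $\{x_1, \dots, x_N\} \cup \{t_1, \dots, t_N\}$. We conclude that all minors in the open square are nonnegative. By continuity, the same is true in $[0,1)^2$.

Suppose that a principal minor at $0, t_1, \dots, t_N$ vanishes, where $N \ge 0$. By \eqref{K0}, some nontrivial combination $y$ of $\vv$ and the $G(\cdot,t_j)$ satisfies $y^{[b]}(0) = 0$ and $y(t_j) = 0$ for all $j$. This contradicts Lemma~\ref{lem:rolle} with $J = I \cup \{b\}$. So (K-2) holds. Together with \eqref{far}, it yields (K-3) and the second estimate in \eqref{estK}.

\smallskip

\textit{Step 4: positivity.} Suppose that $K(x_0,t_0) = 0$ and $x_0 > t_0$. The minor with rows $x_0, x$ and columns $t_0, x_0$ shows that $K(x,t_0) = 0$ for all $x > x_0$. But $u K(\cdot,t_0)$ is a free solution on $(t_0,1)$, so it vanishes on this whole interval. This contradicts $K(t_0,t_0) > 0$. The case $x_0 < t_0$ is symmetric: on $(x_0,1)$, the function $v K(x_0,\cdot)$ is a combination of the functions $\mathcal C^{[j]}(1,\cdot)$, which are free solutions for the reversed coefficients $r_{n-1}, \dots, r_1$.
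\end{proof}

Encode a mass distribution $(m,h)$ by the measure $\om := h \de_0 + u v \, m$ on $[0,1)$. Put $s_0 := K(0,0)$ and
\begin{gather} \label{defs}
s_j(\om) := \int_{[0,1)^j} K(0,x_1) K(x_1,x_2) \cdots K(x_j,0) \, d\om(x_1) \cdots d\om(x_j), \quad j \ge 1, \\ \label{defW}
W_{\om}(\la) := \sum_{j = 0}^{\infty} s_j(\om) \la^j, \qquad M_{\om}(\la) := -\frac{1}{W_{\om}(\la)}.
\end{gather}
Let $\mathfrak M_R$ be the set of measures $\om$ such that $s_j(\om) \le s_0 R^j$ for all $j$, and let $\mathfrak M := \bigcup_{R > 0} \mathfrak M_R$. We call $(m,h)$ \textit{admissible} if $\om \in \mathfrak M$, that is, if the series \eqref{defW} converges near zero.

Add an atom $c \de_0$ to $\om$ and split each integral \eqref{defs} at the first variable that falls on the added atom. This gives $W_{\om + c\de_0} = W_{\om} + c \la W_{\om} W_{\om + c\de_0}$, that is,
\begin{equation} \label{shift}
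M_{\om + c \de_0}(\la) = M_{\om}(\la) + c \la.
\end{equation}

If $m$ is finite, then $M_{\om}$ is the function \eqref{defM}. Indeed, by \eqref{shift} we may take $h = 0$. For small $\la$, the solution of $\Phi = \vv + \la \int G(\cdot,t) \Phi(t) \, dm(t)$ satisfies \eqref{eqv}, \eqref{common}, and $\Phi^{[d]}(0) = \sigma$. Its Neumann series gives $\Phi^{[b]}(0) = W_{\om}(\la)$.

For any admissible $(m,h)$, we therefore call $M_{\om}$ the Weyl function. By monotone convergence in \eqref{defs}, near $\la = 0$ it is the limit of the functions \eqref{defM} for the restrictions of $m$ to compact subintervals of $(0,1)$.

\section{Spectral mapping} \label{sec:map}

In this section and the next one, $K$ is an arbitrary kernel with the properties (K-1)--(K-3), not necessarily symmetric. The definitions \eqref{defs}--\eqref{defW} and the relation \eqref{shift} remain valid. Denote by $\mathfrak P$ the set of finite measures on $[0,\infty)$ with compact support. We will show that
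\begin{equation} \label{rep}
M_{\om}(\la) = -\frac{1}{s_0} + \la \int_{[0,\infty)} \frac{d\rho(\tau)}{1 - \la \tau}
\end{equation}
for some $\rho \in \mathfrak P$. In terms of the moments $\rho_j := \int \tau^j d\rho$, this relation reads
\begin{equation} \label{rec}
s_{j+1} = s_0 \sum_{i = 0}^j \rho_i s_{j-i}, \quad j \ge 0.
\end{equation}
Hence $\rho$ is unique. We write $\rho = S(\om)$ and call $S$ the \textit{spectral mapping}.

\begin{lem} \label{lem:finite}
Let $\om$ be finitely supported, with exactly $N$ atoms in $(0,1)$. Then \eqref{rep} holds with a finitely supported $\rho$ that has exactly $N$ atoms in $(0,\infty)$, and $\rho(\{0\}) = \om(\{0\})$.
\end{lem}

\begin{proof}
By \eqref{shift}, it suffices to treat $\om = \sum_{i = 0}^N \om_i \de_{x_i}$ with $0 = x_0 < \dots < x_N$ and all $\om_i > 0$. Proposition~\ref{prop:osc} applies to $A = [K(x_i,x_j) \om_j]_{i,j = 0}^N$. Let $\theta_0, \dots, \theta_N$ be its eigenvalues. By Cramer's rule and interlacing, the corner entry of $(1 - \la A)^{-1}$ equals $\sum_l p_l (1 - \la \theta_l)^{-1}$, where $p_l > 0$ and $\sum_l p_l = 1$. Since $s_j = (A^{j+1})_{0,0}/\om_0$, we get
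$$
W_{\om}(\la) = \frac{1}{\om_0} \sum_{l = 0}^N \frac{p_l \theta_l}{1 - \la \theta_l}.
$$
This function has exactly $N$ zeros $\la_1, \dots, \la_N$. They lie between consecutive poles, and $W_{\om}'(\la_l) > 0$. So $M_{\om}$ has $N$ simple positive poles with negative residues, and $M_{\om}(\la) = \om_0 \la + O(1)$ at infinity. Its partial fraction expansion is \eqref{rep} with $\rho = \om_0 \de_0 + \sum_{l=1}^N \ga_l \de_{1/\la_l}$, $\ga_l > 0$.
\end{proof}

\begin{lem} \label{lem:bounds}
For each $\om \in \mathfrak M_R$, the relation \eqref{rep} holds with a measure $\rho$ on $[0,R]$, and $\rho(\{0\}) \ge \om(\{0\})$. Conversely, if $\om \in \mathfrak M$ and $S(\om)$ is supported in $[0,T]$ with total mass at most $B > 0$, then $\om \in \mathfrak M_{T + s_0 B}$.
\end{lem}

\begin{proof}
Since $s_1(\om) < \infty$, the measure $\om$ is finite on $[0,c]$ for every $c < 1$. Restricting $\om$ to such intervals and discretizing, we find finitely supported $\om_{\nu}$ such that $s_j(\om_{\nu}) \to s_j(\om)$ for each $j$. By \eqref{rec}, all the moments of $S(\om_{\nu})$ converge. By Helly's theorem, their limits are the moments of a measure $\rho$ on $[0,\infty)$, and they satisfy \eqref{rec}. In particular, $s_0^2 \rho_j \le s_{j+1} \le s_0 R^{j+1}$, so $\rho$ is supported in $[0,R]$. Applying this to $\om - \om(\{0\}) \de_0$ and using \eqref{shift}, we get $\rho(\{0\}) \ge \om(\{0\})$.

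For the converse, put $R := T + s_0 B$. Induction in \eqref{rec} gives
$$
s_{j+1} \le s_0^2 B \sum_{i = 0}^j T^i R^{j-i} = s_0 (R^{j+1} - T^{j+1}) \le s_0 R^{j+1}. \qedhere
$$
\end{proof}

The next lemma says that mass escaping to $x = 1$ leaves no trace in the Weyl function.

\begin{lem} \label{lem:cont}
The set $\mathfrak M_R$ is sequentially compact in the vague topology. If $\om_{\nu} \to \om$ vaguely in $\mathfrak M_R$, then $S(\om_{\nu}) \to S(\om)$ weakly on $[0,R]$.
\end{lem}

\begin{proof}
The bound on $s_1$ gives a uniform bound on $\om([0,c])$ for each $c < 1$. The functionals $s_j$ are vaguely lower semicontinuous, since their integrands are continuous and positive. This proves compactness. By \eqref{rec} and the Weierstrass theorem, it remains to show that each $s_j$ is continuous on $\mathfrak M_R$.

\smallskip

\textit{Step 1.} Let $a, a' \le y < y' \le x, x'$. For a rectangle $[x_1,x_2] \times [t_1,t_2]$, consider the quantity
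$$
\log \frac{K(x_1,t_1) K(x_2,t_2)}{K(x_1,t_2) K(x_2,t_1)}.
$$
It is additive under subdivision and nonnegative by (K-2), so it increases with the rectangle. Comparing $[a,x] \times [a',x']$ with $[y,y']^2$, we get
\begin{equation} \label{cross}
K(x,a') K(a,x') \le \varkappa(y,y') K(a,a') K(x,x').
\end{equation}

For $\om \in \mathfrak M_R$, $y' < c < 1$, and $q \ge 1$, put
$$
P_q := \int_{[y',c]^q} K(a,x_1) K(x_1,x_2) \cdots K(x_q,a') \, d\om(x_1) \cdots d\om(x_q).
$$
Multiply $N$ copies of this integral. Apply \eqref{cross} to the last factor of each copy and the first factor of the next one. The $N$ chains join into a single chain, and we obtain
$$
P_q^N \le \bigl( \varkappa(y,y') K(a,a') \bigr)^{N-1} P_{qN}.
$$
The ratios $K(a,x)/K(0,x)$ and $K(x,a')/K(x,0)$ are bounded on $[y',c]$. Hence $P_{qN} \le C s_{qN} \le C s_0 R^{qN}$, with $C$ independent of $N$. Take the $N$-th root, let $N \to \infty$, and then let $c \to 1$. This gives
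\begin{equation} \label{excursion}
\int_{[y',1)^q} K(a,x_1) \cdots K(x_q,a') \, d\om(x_1) \cdots d\om(x_q) \le \varkappa(y,y') R^q K(a,a'), \quad a, a' \le y.
\end{equation}

\smallskip

\textit{Step 2.} Fix $j \ge 1$ and $\eps > 0$. By (K-3), there are points $0 = y_0 < y_1 < \dots < y_j < 1$ with $\varkappa(y_{i-1},y_i) \le \eps$. Suppose that one of the variables $x_1, \dots, x_j$ in \eqref{defs} is at least $y_j$. The other $j-1$ variables cannot meet all the $j$ intervals $(y_{i-1},y_i)$, so one of these intervals contains no variable. Put $x_0 = x_{j+1} = 0$. Then there are $i, p, q \in \{1, \dots, j\}$ such that
$$
x_p, \dots, x_{p+q-1} \ge y_i, \qquad x_{p-1}, x_{p+q} \le y_{i-1}.
$$
For fixed $(i,p,q)$, integrate first over $x_p, \dots, x_{p+q-1}$ and use \eqref{excursion}. This region contributes at most $\eps R^q s_{j-q} \le \eps s_0 R^j$ to $s_j$. So the whole region $\max_p x_p \ge y_j$ contributes at most $\eps j^3 s_0 R^j$, uniformly on $\mathfrak M_R$.

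Let $\chi$ be a continuous function with compact support in $[0,1)$ such that $0 \le \chi \le 1$ and $\chi = 1$ on $[0,y_j]$. The functional $\om \mapsto s_j(\chi \om)$ is vaguely continuous and differs from $s_j$ by at most $\eps j^3 s_0 R^j$ on $\mathfrak M_R$. Since $\eps$ is arbitrary, $s_j$ is continuous there.
\end{proof}

\section{Surjectivity of the spectral mapping} \label{sec:solv}

\begin{thm} \label{thm:onto}
Let $K$ satisfy (K-1)--(K-3). Then $S$ maps $\mathfrak M$ onto $\mathfrak P$. If $\rho \in \mathfrak P$ consists of $N$ atoms, then $\rho = S(\om)$ for some $\om$ that consists of $N$ atoms.
\end{thm}

\begin{proof}
For $N \ge 1$, let $X_N$ and $Y_N$ be the sets of measures that consist of exactly $N$ atoms in $[0,1)$ and in $[0,\infty)$, respectively. Take the ordered positions and the weights as coordinates. Then each set is homeomorphic to a closed half-space of dimension $2N$. Its boundary consists of the measures with an atom at zero. Denoting the interiors by $X_N^{\circ}$ and $Y_N^{\circ}$, we have
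$$
\partial X_N = (0,\infty) \times X_{N-1}^{\circ}, \qquad \partial Y_N = (0,\infty) \times Y_{N-1}^{\circ}.
$$
Here the first coordinate is the mass at zero, and $X_0^{\circ} = Y_0^{\circ} = \{0\}$. By Lemma~\ref{lem:finite}, $S$ maps $X_N^{\circ}$ into $Y_N^{\circ}$ and $\partial X_N$ into $\partial Y_N$. By \eqref{shift},
\begin{equation} \label{bdry}
S|_{\partial X_N} = \mathrm{id} \times S|_{X_{N-1}^{\circ}}.
\end{equation}

\smallskip

\textit{Step 1: the mapping $S \colon X_N \to Y_N$ is continuous and proper.} A vague limit of measures with $N$ atoms is supported on at most $N$ points. If it has exactly $N$ atoms, then the positions and the weights converge. A compact subset of $X_N$ lies in some $\mathfrak M_R$, so continuity follows from Lemma~\ref{lem:cont}.

Suppose that $\om_{\nu} \in X_N$ and $S(\om_{\nu}) \to \rho$ in $Y_N$. By Lemma~\ref{lem:bounds}, all $\om_{\nu}$ lie in one set $\mathfrak M_R$. By Lemma~\ref{lem:cont}, a subsequence converges vaguely to some $\om$ with $S(\om) = \rho$. The measure $\om$ is finitely supported, so by Lemma~\ref{lem:finite} it has exactly $N$ atoms. Thus the subsequence converges in $X_N$, and $S$ is proper.

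\smallskip

\textit{Step 2: the degree.} By Step~1, $S$ extends continuously to the one-point compactifications of $X_N$ and $Y_N$. These are closed $2N$-dimensional balls, and the extension takes the boundary sphere into the boundary sphere. For such a map, the degree on the boundary spheres equals the degree of the induced map of the quotients (ball)/(boundary). The latter is the degree of the proper map $S \colon X_N^{\circ} \to Y_N^{\circ}$. By \eqref{bdry},
$$
\bigl| \deg S|_{X_N^{\circ}} \bigr| = \bigl| \deg S|_{\partial X_N} \bigr| = \bigl| \deg S|_{X_{N-1}^{\circ}} \bigr|.
$$
For $N = 1$, the boundary map is the identity of $(0,\infty)$. Hence
\begin{equation} \label{deg}
\deg \bigl( S \colon X_N^{\circ} \to Y_N^{\circ} \bigr) = \pm 1, \quad N \ge 1.
\end{equation}
A proper map of nonzero degree onto a connected manifold is surjective. Together with \eqref{bdry}, this gives $S(X_N) = Y_N$.

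\smallskip

\textit{Step 3: general data.} Let $\rho \in \mathfrak P$ be supported in $[0,T]$. Choose finitely supported measures $\rho^{(\nu)}$ on $[0,T]$ that converge weakly to $\rho$. By Step~2, $\rho^{(\nu)} = S(\om_{\nu})$ with finitely supported $\om_{\nu}$. By Lemma~\ref{lem:bounds}, all $\om_{\nu}$ lie in one set $\mathfrak M_R$. By Lemma~\ref{lem:cont}, a subsequence converges vaguely to some $\om \in \mathfrak M_R$, and $S(\om) = \rho$.
\end{proof}

\section{Inverse spectral problem} \label{sec:ip}

We return to equation \eqref{eqv}. The coefficients $r_j$ and the parameters $k$, $I$, $d$ are fixed, and so is the positive constant $s_0 = \vv^{[b]}(0)$.

\begin{ip} \label{ip:main}
Given the Weyl function $M(\la)$, find a mass distribution $(m,h)$.
\end{ip}

Lemmas~\ref{lem:K}, \ref{lem:finite}, \ref{lem:bounds} and Theorem~\ref{thm:onto} give the following criterion of solvability.

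\begin{thm} \label{thm:weyl}
A function $M(\la)$ is the Weyl function of an admissible mass distribution $(m,h)$ if and only if
\begin{equation} \label{class}
M(\la) = -\frac{1}{s_0} + \la \int_{[0,\infty)} \frac{d\rho(\tau)}{1 - \la\tau},
\end{equation}
where $\rho$ is a finite measure with compact support. Every solution has $h \le \rho(\{0\})$. If $M$ is rational with $N$ finite poles, then $m$ can be chosen to consist of $N$ point masses.
\end{thm}

By the Nevanlinna representation, \eqref{class} describes exactly the Herglotz functions that are holomorphic outside some half-line $[\la_0,\infty)$, $\la_0 > 0$, and satisfy $M(0) = -1/s_0$.

To pass to eigenvalues, assume that
\begin{equation} \label{trace}
\int_0^1 x^{n-1+b-d} (1-x)^{n-1} \, dm(x) < \infty.
\end{equation}
By \eqref{estK}, this is equivalent to $\int K(x,x) \, d\om < \infty$, and it implies admissibility. The Green functions of $\mathcal L_d$ and $\mathcal L_b$, divided by $u(x) v(t)$, are
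$$
K_d(x,t) := K(x,t), \qquad K_b(x,t) := K(x,t) - \frac{K(x,0) K(0,t)}{s_0}.
$$
By (K-2), $0 \le K_b \le K_d$. For $i \in \{b,d\}$, we understand the problem $\mathcal L_i$ as the integral equation
$$
f(x) = \la \int K_i(x,t) f(t) \, d\om(t), \qquad |f(x)| \le C (1-x)^{n-k-1}, \qquad y = u f.
$$
For finite $m$, this is the usual boundary value problem. By \eqref{estK}, division by $(1-x)^{n-k-1}$ turns it into an equation with a bounded kernel and the finite measure $(1-t)^{n-1} d\om(t)$. So the eigenvalues of $\mathcal L_i$ are the zeros of the entire Fredholm determinant
$$
\Delta_i(\la) := \sum_{p = 0}^{\infty} \frac{(-\la)^p}{p!} \int \det [K_i(x_j,x_l)]_{j,l = 1}^p \, d\om(x_1) \cdots d\om(x_p).
$$
We count them with multiplicities and denote them by $\{\la_l\}$ for $\mathcal L_b$ and by $\{\mu_l\}$ for $\mathcal L_d$. As in \cite{Bond23}, the \textit{weight numbers} are $\be_l := \Res\limits_{\la = \la_l} M(\la)$.

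\begin{lem} \label{lem:det}
Under the condition \eqref{trace}, all $\la_l$ are positive, and
\begin{equation} \label{quot}
M(\la) = -\frac{\Delta_d(\la)}{s_0 \Delta_b(\la)}, \qquad \sum_l \frac{1}{\la_l} \le \int K_b(x,x) \, d\om(x).
\end{equation}
For finitely supported $\om$, the inequality is an equality.
\end{lem}

\begin{proof}
The function $W_{\om}$ is the resolvent kernel of $K$ at the point $(0,0)$. So it equals the first Fredholm minor at $(0,0)$ divided by $\Delta_d$. The determinant of $K$ at $0, x_1, \dots, x_p$ equals $s_0$ times the determinant of $K_b$ at $x_1, \dots, x_p$. Hence this minor is $s_0 \Delta_b$, which proves the first formula.

Let $\om$ be finitely supported, with $N$ atoms in $(0,1)$. Then $\Delta_b$ is a polynomial of degree at most $N$, while $M$ has $N$ positive poles by Lemma~\ref{lem:finite}. These poles are therefore all the zeros of $\Delta_b$, and $\sum_l \la_l^{-1} = -\Delta_b'(0) = \int K_b(x,x) \, d\om$.

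In general, restrict $\om$ to $[0,c]$ with $c \to 1$ and discretize. By Hadamard's determinant bound, the approximations can be chosen so that their determinants converge to $\Delta_b$ locally uniformly. Hurwitz's theorem and Fatou's lemma finish the proof.
\end{proof}

\begin{thm} \label{thm:nsc}
(i) Let $\{\la_l\}_{l \ge 1}$ be distinct complex numbers, and let $\{\be_l\}_{l \ge 1}$ be nonzero complex numbers. They are the eigenvalues and the weight numbers of $\mathcal L_b$ for some measure $m$ satisfying \eqref{trace} if and only if
\begin{equation} \label{cond1}
\la_l > 0, \qquad \be_l < 0, \qquad \sum_{l} \frac{1}{\la_l} < \infty, \qquad \sum_l \frac{|\be_l|}{\la_l^2} < \infty.
\end{equation}

(ii) Let $\{\la_l\}_{l \ge 1}$ and $\{\mu_l\}_{l \ge 1}$ be complex sequences without common terms. They are the spectra of $\mathcal L_b$ and $\mathcal L_d$ for some mass distribution satisfying \eqref{trace} if and only if, after renumbering,
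\begin{equation} \label{cond2}
0 < \mu_1 < \la_1 < \mu_2 < \la_2 < \dots, \qquad \sum_l \frac{1}{\la_l} < \infty.
\end{equation}
\end{thm}

\begin{proof}
\textit{Necessity.} Lemma~\ref{lem:det} gives $\la_l > 0$ and $\sum_l \la_l^{-1} < \infty$. By \eqref{class}, $\be_l = -\la_l^2 \rho(\{1/\la_l\})$, which yields \eqref{cond1}. In case (ii), there is no cancellation in \eqref{quot}, so the two spectra are the poles and the zeros of $M$. The poles and the zeros of a meromorphic Herglotz function are real and simple, and they interlace. Since $M$ is negative on $(-\infty,0]$ and increases up to its first pole, we get \eqref{cond2}.

\smallskip

\textit{Sufficiency.} In case (i), put $\rho := \sum_l |\be_l| \la_l^{-2} \de_{1/\la_l}$ and define $M$ by \eqref{class}. In case (ii), put
$$
M(\la) := -\frac{1}{s_0} \prod_{l = 1}^{\infty} \frac{1 - \la/\mu_l}{1 - \la/\la_l}.
$$
By interlacing, each partial product has the form \eqref{class}, with atoms at the points $1/\la_l$ and total mass $s_0^{-1} \sum (\mu_l^{-1} - \la_l^{-1}) \le (s_0 \mu_1)^{-1}$. Passing to the limit, we see that in both cases $M$ has the form \eqref{class} with
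$$
\rho = \ga_0 \de_0 + \sum_{l = 1}^{\infty} \ga_l \de_{1/\la_l}, \qquad \ga_0 \ge 0, \quad \ga_l > 0.
$$

In Step~3 of the proof of Theorem~\ref{thm:onto}, take the partial sums of this series as $\rho^{(\nu)}$. We obtain finitely supported $\om_{\nu}$ that converge vaguely to some $\om$ with $M_{\om} = M$. Lower semicontinuity and the equality case of Lemma~\ref{lem:det} give
\begin{equation} \label{fatou}
\int K_b(x,x) \, d\om \le \liminf_{\nu \to \infty} \int K_b(x,x) \, d\om_{\nu} = \sum_l \frac{1}{\la_l}.
\end{equation}
Hence $\int K(x,x) \, d\om = \int K_b(x,x) \, d\om + s_1/s_0$ is finite, and \eqref{trace} holds.

Each given $\la_l$ is a pole of $M$, so it is a zero of $\Delta_b$. By \eqref{quot} and \eqref{fatou}, the sum of the reciprocals of all the zeros of $\Delta_b$ does not exceed the sum over the given ones. Therefore $\Delta_b$ has no other zeros, and the given ones are simple. It follows that the zeros of $\Delta_d = -s_0 M \Delta_b$ are exactly those of $M$.
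\end{proof}

Finite data can be realized without singular measures.

\begin{cor} \label{cor:smooth}
Let $0 < \mu_1 < \la_1 < \dots < \mu_N < \la_N$. There is a positive function $w \in C^{\infty}[0,1]$ such that, for $dm = w \, dx$ and $h = 0$, these numbers are the $N$ lowest eigenvalues of $\mathcal L_d$ and $\mathcal L_b$, respectively.
\end{cor}

\begin{proof}
The zeros and the poles of $M$ are global coordinates on $Y_N^{\circ}$. Let $E \colon X_N^{\circ} \to \mathbb R^{2N}$ be the mapping $S$ in these coordinates, and let $e$ be the given point. The set $E^{-1}(e)$ is compact. By \eqref{deg}, $\deg(E,\Omega,e) = \pm 1$ for any relatively compact open set $\Omega \subset X_N^{\circ}$ that contains it.

For each point of $\overline{\Omega}$, convolve the corresponding measure $m$ with a smooth mollifier of width $\eps$ and add $\eps \, dx$. Both Green functions are continuous on $[0,1]^2$. Hence the new determinants converge to the old ones as $\eps \to 0$, uniformly on $\overline{\Omega}$ and on compact sets of $\la$. By Hurwitz's theorem, their $N$ lowest zeros define continuous maps $E_{\eps}$ that converge to $E$ uniformly on $\overline{\Omega}$. For small $\eps$, we get $\deg(E_{\eps},\Omega,e) = \pm 1$, so $E_{\eps}$ takes the value $e$.
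\end{proof}

Finally, consider a general real differential expression $\ell_n$. Write $\ell_n(y) = 0$ as a system $\vec y\,' = F(x) \vec y$, where $F$ is real and integrable, with ones on the first superdiagonal and zeros above it. This covers $y^{(n)} + \sum_{s < n} p_s y^{(s)}$ with real $p_s \in L_1[0,1]$, and also the regularized expressions with real distribution coefficients in \cite{Bond23}. In \eqref{bc}, the quasi-derivatives are now the entries of $\vec y$.

\begin{cor} \label{cor:general}
Suppose that the problem $\ell_n(y) = 0$, \eqref{bc} has only the trivial solution. Let $0 < \mu_1 < \mu_2 < \dots$ and $\sum_l \mu_l^{-1} < \infty$. Then there is a measure $m$ with $\int (1-x)^{n-1} dm < \infty$ such that $\{\mu_l\}$ is the spectrum of the problem $(-1)^{n-k} \ell_n(y) = \la y m$, \eqref{bc}, understood as an integral equation in the sense above.
\end{cor}

\begin{proof}
By the hypothesis, there is a real fundamental matrix $\mathcal Y(x)$ whose first $n-k$ columns satisfy the conditions at $x = 0$ and for which $\mathcal Y(1)$ is unit lower-triangular. Its leading principal minors are positive on some interval $[c,1]$, $0 < c < 1$. On this interval, $\mathcal Y = L U$, where $U$ is unit upper-triangular and $L$ is lower-triangular with a positive diagonal.

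The vector $L^{-1} \vec y$ satisfies the system with the matrix $U' U^{-1} = L^{-1} F L - L^{-1} L'$. The left-hand side is strictly upper-triangular, and the right-hand side vanishes above the first superdiagonal. So the only nonzero entries are $r_j := L_{j+1,j+1}/L_{j,j} > 0$, at the positions $(j,j+1)$.

For $m$ supported in $[c,1)$, the equation on $[c,1]$ thus becomes \eqref{eqv} with the measure $(L_{1,1}/L_{n,n}) \, m$. The conditions at $x = 1$ keep their form, and those at $x = 0$ turn into $y^{[j]}(c-0) = 0$, $j = \overline{n-k,n-1}$. This is the problem $\mathcal L_d$ on $[c,1]$ with $I = \{n-k, \dots, n-2\}$, $b = 0$, $d = n-1$, and with $h$ equal to the atom at $c$. It remains to choose $\la_l \in (\mu_l, \mu_{l+1})$ and to apply Theorem~\ref{thm:nsc}(ii).
\end{proof}

\begin{remark}
If some fundamental matrix has positive leading principal minors on the whole of $[0,1]$, the same substitution reduces $\ell_n$ to the form \eqref{eqv} on $[0,1]$. It preserves \eqref{bc} and changes $M_{k+1,k}$ only by a positive factor and an additive constant. So Theorem~\ref{thm:nsc}(i) characterizes the eigenvalues and the weight numbers for every such $\ell_n$.
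\end{remark}

\section{Examples} \label{sec:ex}

\subsection{Second and third orders}

For $n = 2$ and $r_1 = 1$, Theorems~\ref{thm:weyl} and~\ref{thm:nsc} are known results for the string \cite{Kr52, KK74}. For $n = 3$, $k = 1$, $d = 1$, and $r_1 = r_2 = 1$, the case of finitely many masses is due to Lundmark and Szmigielski \cite{LS05}. In these cases, the cited works give more than ours, namely uniqueness and explicit formulas for the point masses.

\subsection{Fourth order: the beam}

Let $a \in C[0,1]$ be a positive stiffness. With $n = 4$, $k = 2$, $r_1 = r_3 = 1$, and $r_2 = 1/a$, equation \eqref{eqv} becomes
\begin{equation} \label{beam}
(a(x) y'')'' = \la y m.
\end{equation}
Take $I = \{2\}$, $b = 0$, $d = 3$, and regard $h$ as an atom of $m$ at zero. The right end is clamped. The left end is free in $\mathcal L_d$ and pinned in $\mathcal L_b$. Theorems~\ref{thm:weyl} and~\ref{thm:nsc} yield the following result.

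\begin{cor}
For any stiffness $a$ and any sequences satisfying \eqref{cond2}, there is a measure $m$ on $[0,1)$ with $\int (1-x)^3 dm < \infty$ such that $\{\mu_l\}$ is the free-clamped spectrum and $\{\la_l\}$ is the pinned-clamped spectrum of \eqref{beam}. Finite sequences $0 < \mu_1 < \la_1 < \dots < \mu_N < \la_N$ are realized by $N$ point masses in $(0,1)$.
\end{cor}

The choice $I = \{0\}$, $b = 1$, $d = 2$ gives the corresponding statement for a pinned and a clamped left end. In that case, $h$ is a moment of inertia at the pin.

\subsection{Fourth order: non-uniqueness}

Let $n = 4$, $k = 1$, $b = 0$, $d = 1$, and $h = 0$. The two problems have the conditions $y(1) = y^{[1]}(1) = y^{[2]}(1) = 0$, together with $y(0) = 0$ or $y^{[1]}(0) = 0$.

\begin{thm} \label{thm:nonuniq}
There are positive functions $r_1, r_2, r_3 \in C^{\infty}[0,1]$ and two different measures, each consisting of four point masses, that have the same two spectra and the same Weyl function.
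\end{thm}

\begin{proof}
\textit{Step 1: degenerate coefficients.} Put $z := -\la$ and $V_j := (-1)^{j+1} y^{[j]}$, $j = \overline{0,3}$. Solve \eqref{eqv} from $x = 1$ to $x = 0$, starting with $V = (0,0,0,1)$. In this direction, $V_{j-1}$ has the derivative $r_j V_j$, and a point mass $\al$ adds $z \al V_0$ to $V_3$. The two spectra and the Weyl function are determined by the final values of $V_0$ and $V_1$.

Divide $[0,1]$ into nine pieces, numbered from the right, and take $r_j$ constant on each piece. On the five odd pieces, let the integral of $r_j$ be $j$. If $V$ is identified with the polynomial $V(s) = \sum_j V_j s^j$, each odd piece acts as the shift $V(s) \mapsto V(s+1)$. On the first and the fourth even pieces, let only $r_3$ be nonzero. On the second and the third even pieces, let only $r_1$ be nonzero. In each case, let the integral of the nonzero coefficient be $\eta > 0$.

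Place a mass $\al_i$ inside the $i$-th even piece. In terms of the matrix units $E_{j,l}$, $j,l = \overline{0,3}$, the transfer matrix of this piece is
\begin{align*}
& 1 + \eta E_{2,3} + z (\al_i E_{3,0} + \zeta_i E_{2,0}), \quad i = 1, 4, \\
& 1 + \eta E_{0,1} + z (\al_i E_{3,0} + \zeta_i E_{3,1}), \quad i = 2, 3,
\end{align*}
where $\zeta_i/\al_i \in (0,\eta)$ parametrizes the position of the mass. Let $H_{\eta}(\al,\zeta) \in \mathbb R^8$ consist of the coefficients of $z, \dots, z^4$ in the final values of $V_0$ and $V_1$. The constant terms do not depend on the masses. The map $H_{\eta}$ is polynomial in $(\eta, \al, \zeta)$.

\smallskip

\textit{Step 2: the Jacobian of $H_0$ at $\zeta = 0$ takes both signs for $\al \in (0,\infty)^4$.} Instead of shifting the polynomial, we move the point of evaluation. Then the initial polynomial is $s^3$, the masses act at $s = 1, 2, 3, 4$, and the data are taken at $s = 5$. Put $\xi_i(P) := \al_i P(i) + \zeta_i P'(i)$, $U_i := (s-i)^3$, and $Q := \al_1 (s-1)^3 + \zeta_1 (s-1)^2$. After the third mass, the polynomial is $P_0 + z P_1 + z^2 P_2 + z^3 P_3$, where $P_0 = s^3$ and
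\begin{gather*}
P_1 = Q + p_1 U_2 + q_1 U_3, \qquad P_2 = p_2 U_2 + q_2 U_3, \qquad P_3 = q_3 U_3, \\
p_1 = \xi_2(s^3), \quad p_2 = \xi_2(Q), \quad q_1 = \xi_3(s^3), \quad q_2 = \xi_3(P_1), \quad q_3 = p_2 \, \xi_3(U_2).
\end{gather*}
Put $\mathbf e := (\al_4 + \zeta_4, 3\al_4 + 2\zeta_4)$ and $P_4 := 0$. Then $H_0$ consists of the four vectors
\begin{equation} \label{data}
\bigl( P_j(5), P_j'(5) \bigr) + P_{j-1}(4) \, \mathbf e, \quad j = \overline{1,4}.
\end{equation}

Work near a point with $\zeta = 0$, where $\mathbf e$ is parallel to $(1,3)$ and $p_2, q_3 > 0$. In \eqref{data}, the vector $j = 4$ equals $q_3 \mathbf e$. Since $(U_3(5), U_3'(5)) = (8,12)$ is not parallel to $\mathbf e$, the vector $j = 3$ then determines $q_3$, and hence $\mathbf e$ and $P_2(4) = 8 p_2 + q_2$. The vector $j = 2$, taken modulo $\mathbf e$, gives a second linear form in $p_2, q_2$. At $\zeta = 0$, this form is $3 P_2(5) - P_2'(5) = 54 p_2 + 12 q_2$. So $p_2$, $q_2$, and then $P_1(4)$ are determined. The vector $j = 1$ gives $P_1(5)$ and $P_1'(5)$. Thus the data are related by a local diffeomorphism to
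\begin{equation} \label{coord1}
\mathbf e, \quad q_3, \quad p_2, \quad q_2, \quad P_1(4), \quad P_1(5), \quad P_1'(5).
\end{equation}

On the other hand, the cubic polynomial $P_1$ determines $\al_1, \zeta_1, p_1, q_1$ linearly. The pair $p_1, p_2$ determines $\xi_2$, since the vectors $(8,12)$ and $(1,3)$ are independent. The pair $q_1, q_3/p_2$ determines $\xi_3$, since $(27,27)$ and $(1,3)$ are independent. So $(\al,\zeta)$ is related by a local diffeomorphism to
\begin{equation} \label{coord2}
\mathbf e, \quad q_3, \quad p_2, \quad P_1.
\end{equation}

Compare \eqref{coord1} with \eqref{coord2}. Up to a continuous nonvanishing factor, the Jacobian of $H_0$ equals the derivative $\dot q_2$ in the direction $\dot P_1 = (s-4)(s-5)^2$, with $p_2$ and $q_3$ fixed. Evaluating $\dot P_1$ and $\dot P_1'$ at $s = 1$, we get
$$
-\dot p_1 - 8 \dot q_1 = -48, \qquad 3 \dot p_1 + 12 \dot q_1 = 40,
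$$
so $\dot q_1 = 26/3$. The relations $27 (\dot \al_3 + \dot \zeta_3) = \dot q_1$ and $\dot \al_3 + 3 \dot \zeta_3 = 0$ give $\dot \al_3 = 13/27$ and $\dot \zeta_3 = -13/81$. Therefore, at $\zeta = 0$,
$$
\dot q_2 = \dot \xi_3(Q) + \xi_3(\dot P_1) = \al_1 (8 \dot \al_3 + 12 \dot \zeta_3) - 4 \al_3 = \frac{52}{27} \al_1 - 4 \al_3.
$$
This expression takes both signs.

\smallskip

\textit{Step 3: smoothing.} For small $\eta > 0$, the Jacobian of $H_{\eta}$ takes both signs at points with $\zeta = \eta \al/2$. These points lie in the convex domain $D := \{ 0 < \zeta_i < \eta \al_i, \ i = \overline{1,4} \}$. Hence there are closed balls $B_{\pm} \subset D$ and points $e_{\pm}$ such that $\deg(H_{\eta}, B_{\pm}, e_{\pm}) = \pm 1$.

Approximate $r_j$ in $L_1[0,1]$ by smooth positive functions, keeping the same parametrization of the positions and the masses by $D$. The transfer matrices between the masses consist of iterated integrals of the $r_j$. So the new data map converges to $H_{\eta}$ uniformly on $B_{\pm}$, and for a close approximation both degrees are preserved. An injective continuous map from a connected open subset of $\mathbb R^8$ to $\mathbb R^8$ has local degree identically $1$ or identically $-1$. Hence the new data map is not injective on $D$.
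\end{proof}

\begin{thebibliography}{99}

\bibitem{Pol22} P\'olya, G. On the mean-value theorem corresponding to a given linear homogeneous differential equation, Trans. Amer. Math. Soc. 24 (1922), 312--324.

\bibitem{Kr52} Krein, M.G. On inverse problems for a nonhomogeneous string, Dokl. Akad. Nauk SSSR 82 (1952), 669--672.

\bibitem{KK74} Kac, I.S.; Krein, M.G. On the spectral functions of the string, Amer. Math. Soc. Transl. (2) 103 (1974), 19--102.

\bibitem{GK02} Gantmacher, F.R.; Krein, M.G. Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems, revised ed., AMS Chelsea, Providence (2002).

\bibitem{Leib66} Leibenzon, Z.L. The inverse problem of spectral analysis for higher-order ordinary differential operators, Trudy Moskov. Mat. Obshch. 15 (1966), 70--144.

\bibitem{Yur02} Yurko, V.A. Method of Spectral Mappings in the Inverse Problem Theory, VSP, Utrecht (2002).

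\bibitem{Bond23} Bondarenko, N.P. Necessary and sufficient conditions for solvability of an inverse problem for higher-order differential operators, arXiv:2311.05222.

\bibitem{Bond26} Bondarenko, N.P. Uniform stability of higher-order inverse spectral problems, arXiv:2606.16718.

\bibitem{Bar82} Barcilon, V. Inverse problem for the vibrating beam in the free-clamped configuration, Phil. Trans. R. Soc. A 304 (1982), 211--251.

\bibitem{Glad04} Gladwell, G.M.L. Inverse Problems in Vibration, 2nd ed., Kluwer, Dordrecht (2004).

\bibitem{BS20} Beals, R.; Szmigielski, J. A 2-component Camassa--Holm equation, Euler--Bernoulli beam problem and non-commutative continued fractions, arXiv:2011.05964.

\bibitem{Yur00} Yurko, V.A. Inverse problems of spectral analysis for differential operators and their applications, J. Math. Sci. 98 (2000), no.~3, 319--426.

\bibitem{Kh76} Khachatryan, I.G. Reconstruction of a differential equation from the spectrum, Funct. Anal. Appl. 10 (1976), no.~1, 83--84.

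\bibitem{Yur88} Yurko, V.A. Uniqueness of a reconstruction of binomial differential operators from two spectra, Math. Notes 43 (1988), no.~3, 205--210.

\bibitem{Sch01} Schueller, A. Uniqueness for near-constant data in fourth-order inverse eigenvalue problems, J. Math. Anal. Appl. 258 (2001), no.~2, 658--670.

\bibitem{GWYB25} Guan, A.-W.; Wu, D.-J.; Yang, C.-F.; Bondarenko, N.P. Borg-type theorem for a class of higher-order differential operators, arXiv:2505.15675.

\bibitem{LS05} Lundmark, H.; Szmigielski, J. Degasperis--Procesi peakons and the discrete cubic string, Int. Math. Res. Pap. (2005), no.~2, 53--116.

\bibitem{KLS07} Kohlenberg, J.; Lundmark, H.; Szmigielski, J. The inverse spectral problem for the discrete cubic string, Inverse Problems 23 (2007), 99--121.

\bibitem{Kr39} Krein, M.G. Sur les fonctions de Green non-sym\'etriques oscillatoires des op\'erateurs diff\'erentiels ordinaires, Dokl. Akad. Nauk SSSR 25 (1939), 643--646.

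\bibitem{Kar68} Karlin, S. Total Positivity, Vol.~I, Stanford University Press, Stanford (1968).

\bibitem{KW82} Kotani, S.; Watanabe, S. Krein's spectral theory of strings and generalized diffusion processes, Lecture Notes in Math. 923, Springer, Berlin (1982), 235--259.

\bibitem{Eck12} Eckhardt, J. Two inverse spectral problems for a class of singular Krein strings, arXiv:1203.2271.

\bibitem{Fr77} Friedland, S. Inverse eigenvalue problems, Linear Algebra Appl. 17 (1977), 15--51.

\end{thebibliography}

\end{document}
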